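\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\Id{\operatorname{Id}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}

\begin{document}
\title{Weak convergence rates without exponential moments and applications to nonlinear stochastic Korteweg--de Vries, Schr\"odinger and wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
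We prove weak convergence rates for noise discretizations of stochastic evolution equations whose drift need not be globally Lipschitz, monotone or regularizing. Polynomial moments and a nondegeneracy condition on the noise take the place of exponential integrability. The result covers the periodic nonlinear Korteweg--de Vries equation and defocusing Schr\"odinger and wave equations of arbitrary polynomial degree, driven by nondegenerate additive noise and an optional linear multiplicative noise. Test functions may depend on the whole path, no smallness is assumed, and for additive noise the rates are sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper shows that truncating the noise of a nonlinear dispersive equation causes a weak error of the order of the discarded variance. Harms and M\"uller \cite{HM} proved such a bound for semilinear equations whose coefficients have globally bounded first and second derivatives. We replace these global bounds by two requirements of a different kind:
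\begin{enumerate}[noitemsep,label=\alph*)]
\item the solutions have polynomial moments, and
\item the noise acts on the directions in which the linearized equation can grow at a state-dependent rate.
\end{enumerate}
For conservative equations with additive noise our bound is attained up to a constant.

The motivation is a problem left open in \cite[Section~3.4]{HM}. Only the linearized Korteweg--de Vries (KdV) equation is treated there, because the nonlinear one was beyond the available methods. These methods bound derivatives of the solution of Kolmogorov's equation by moments of derivatives of the stochastic flow. For KdV the energy estimate for the first derivative involves $\exp(C\int_0^T\|\partial_xX_t\|_{L^\infty}\dd t)$, and under linear multiplicative noise this cannot be expected to be integrable. Power nonlinearities in Schr\"odinger and wave equations cause the same difficulty.

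Our main theorem applies to all three equations, for every time horizon and every size of the initial value and of the noise (see Table~\ref{tab}). The price is that we work on the torus and that an additive part of the noise must force all Fourier modes, with amplitudes that decay at most polynomially. Example~\ref{ex} shows that the general theorem is false without a nondegeneracy condition.

The proof has three steps and uses neither Kolmogorov's equation nor derivatives of the flow. First, we stabilize the linearized equation by a feedback which acts through the noise coefficient and has only polynomial size. Second, we use this feedback to steer a solution of the exact equation towards the discretized solution, and we account for the steering by a Girsanov density. The distance and the control are then of order $\eps$, where $\eps^2$ is the discarded variance. Third, we average over the discarded noise. This removes the leading terms of the distance and of the density simultaneously, and leaves an error of order $\eps^2$.

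Earlier weak rates for equations with non-regularizing semigroups and globally Lipschitz coefficients can be found in \cite{dBD,JJW,HM,CJL}, and for parabolic equations in \cite{BD} and the references therein. Beyond this class, rates have been derived from monotonicity, as in \cite{CLW}, or from exponential moments, as for the damped cubic Schr\"odinger equation \cite{CH} and Burgers' equation \cite{BCM,CU}; see \cite{HJ} for the corresponding strong theory. Strong error bounds for stochastic KdV equations appear in \cite{CDDS,LNL}. We are not aware of an earlier weak error bound of the order of the discarded variance for the nonlinear KdV equation, or for Schr\"odinger and wave equations of arbitrary degree with multiplicative noise.

Several of our tools are borrowed. Controlling unstable directions through the noise is a classical idea of ergodic theory \cite{HaMa}, which was combined with modified energies for damped Schr\"odinger and KdV equations in \cite{DO,GMR}. Related couplings give uniqueness in law in \cite{KS,Han}, and nondegenerate noise yields gradient bounds for parabolic equations in \cite{DPD}. The quadratic normal form for KdV is that of \cite{BIT}. Our contribution is to carry the coupling to second order, using only polynomial moments.

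\begin{table}[h]
\centering
\begin{tabular}{lcccc}\toprule
equation & domain & nonlinearity & state space & weak rate\\\midrule
KdV & $\T$ & $6u\partial_xu$ & $L^2$ & $2s-1$\\
Schr\"odinger & $\T$ & $|u|^{2\kappa}u$ & $H^1$ & $2s-3$\\
wave & $\T^d$, $d\le2$ & $u^{2\kappa+1}$ & $H^1\times L^2$ & $2s/d-1$\\\bottomrule
\end{tabular}
\caption{Weak rates in the number of retained noise modes, for Fourier modes ordered by their frequency $\ell$ and with amplitudes $(1+|\ell|)^{-s}$, $s>3+d/2$. Here $d$ is the space dimension and $\kappa\in\N$ is arbitrary. The rates hold without an $\eps$-loss and are sharp for additive noise.}
\label{tab}
\end{table}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $\T=\R/2\pi\mathbb Z$. All Hilbert spaces are real and separable. The symbols $L$ and $L_2$ denote bounded and Hilbert--Schmidt operators. A norm without subscript is that of $H$, $U$ or $L_2(U;H)$, according to its argument, and $\langle\cdot,\cdot\rangle$ is the corresponding inner product. For a random variable $\Theta$ we set $\|\Theta\|_p=(\E\|\Theta\|^p)^{1/p}$. For $r\ge0$, $C^2_r$ is the space of twice continuously Fr\'echet differentiable functions $\phi\colon C([0,T];H)\to\R$ with
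\[
\|\phi\|_{C^2_r}=\sup_x\frac{|\phi(x)|+\|\phi'(x)\|+\|\phi''(x)\|}{(1+\sup_t\|x_t\|)^r}<\infty,
\]
where the derivatives carry their operator norms.

\subsection{Main result}

In the following theorem the drift $F$ includes the unbounded linear part of the equation, and $|\cdot|$ plays the role of a norm of lower order than $\|\cdot\|$. The maps $\cN$ and $\Gamma$ are a normal form and a correction of the energy. They encode the effect of dispersion and may be set to zero on a first reading.

\begin{theorem}\label{thm}
Let $T>0$, $c,q\ge1$ and $\theta\in(0,1]$, let $H,U,V$ be Hilbert spaces with $V\subset H$ densely and continuously, let $w(x)=c(1+\|x\|_V)^q$, let $\xi\in V$, let $W$ be an $\Id_U$-cylindrical Wiener process, let $(e_k)_{k\in\N}$ be an orthonormal basis of $U$, and for $n\in\N\cup\{\infty\}$ let $P_n$ be the orthogonal projection onto the closed span of $\{e_k:k<n\}$. Let
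\[
F\colon V\to H,\quad F'\colon V\to L(V;H),\quad B\colon V\to L_2(U;H),\quad B'\colon V\to L(H;L_2(U;H))
\]
be continuous, let $J\in L(H)$ and $|h|=\|Jh\|$, let $\cN\colon H\times H\to H$ be a bounded symmetric bilinear map which restricts to a bounded map $V\times V\to V$, and let $\Gamma\colon H\to L(H)$ be a continuous polynomial with self-adjoint values $\Gamma(x)\ge-\frac12\Id$. Assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} For each $n\in\N\cup\{\infty\}$ there is a continuous $H$-valued process $X^n$, adapted to the augmented filtration of $P_nW$, such that $\sup_n\E\sup_{t\le T}\|X^n_t\|_V^p<\infty$ for all $p\ge1$ and
\[
X^n_t=\xi+\int_0^tF(X^n_s)\dd s+\int_0^tB(X^n_s)P_n\dd W_s .
\]
\item\label{H2} For all $x,h\in V$ and $D=F(x+h)-F(x)$,
\begin{align*}
\|F(x)\|+\|B(x)\|+\|F'(x)\|_{L(V;H)}&\le w(x),\\
\|B(x+h)-B(x)-B'(x)h\|&\le w(x)w(h)\|h\|^2,\\
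\big\|D+2\cN(h,D)-F'(x)\big(h+\cN(h,h)\big)\big\|&\le w(x)w(h)\|h\|^2 .
\end{align*}
\item\label{H3} For all $x,h\in V$,
\[
\langle F'(x)h,h+\Gamma(x)h\rangle\le c\|h\|^2+w(x)\|h\|\,|h|,
\]
and for all $x\in V$, $y,h\in H$ and $j\in\{0,1,2\}$,
\begin{gather*}
\|B'(x)h\|\le c\|h\|+w(x)|h|,\qquad \|\Gamma(x)(B'(x)h)\|\le w(x)|h|,\\
\|\Gamma^{(j)}(x)(y,\dots,y)h\|\le w(x)\|y\|^j|h| .
\end{gather*}
\item\label{H4} For all $x\in V$ and $h\in H$, $\;|h|\le w(x)\|h\|^{1-\theta}\|B(x)^*h\|^\theta$.
\end{enumerate}
Then for each $r\ge0$ there is $C<\infty$ such that for all $n\in\N$ and $\phi\in C^2_r$,
\begin{equation}\label{main}
\big|\E\phi(X^\infty)-\E\phi(X^n)\big|\le C\|\phi\|_{C^2_r}\sup_{x\in V}\frac{\sum_{k=n}^\infty\|B(x)e_k\|^2}{w(x)^2}.
\end{equation}
\end{theorem}

\begin{proof}
The supremum in \eqref{main} is at most one by \ref{H2}. Apply Proposition~\ref{prop:weak} with every $\eps\in(0,1]$ whose square is not smaller than this supremum, and take the infimum over $\eps$.
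\end{proof}

\subsection{Convergence rate and nondegeneracy of the noise}

For $J=0$, condition \ref{H4} is void and \ref{H3} is a global monotonicity condition. For $J\neq0$, monotonicity may fail by a lower-order term with an arbitrary polynomial coefficient, provided that the noise detects this term in the sense of \ref{H4}. The next example, which is in the spirit of \cite{HHJ}, shows that without \ref{H4} there need not be any polynomial rate.

\begin{example}\label{ex}
Let $T=1$, $H=V=\R^3$, $\xi=0$, let $\sigma_k>0$ satisfy $\sum_k\sigma_k^2=1$, and set
\[
F(x)=(0,\;1,\;x_1^4\sin x_3+x_2-x_1^2),\qquad B(x)e_k=\sigma_k(1,2x_1,0).
\]
Then \ref{H1}--\ref{H3} hold with $J=\Id$, $\cN=0$ and $\Gamma=0$. The supremum in \eqref{main} is of order $s_n=\sum_{k\ge n}\sigma_k^2$. Write $X^n=(x_1,x_2,x_3)$. It\^o's formula gives $x_2-x_1^2=s_nt$, so that $\dot x_3=x_1^4\sin x_3+s_nt$.

For $n=\infty$ this implies $x_3\equiv0$. For finite $n$ we have $x_3\ge0$ and $x_3(1/2)\ge s_n/8$, and $x_3$ cannot cross the level one from above. Let $K^4=4\log(8/s_n)$. Since $\sin x\ge x/2$ on $[0,1]$, we get $x_3(1)\ge1$ whenever $x_1\ge K$ on $[1/2,1]$. For large $n$ this event has probability at least $e^{-CK^2}$. Hence the weak error of the linear test function $x_3(1)$ is at least $\exp(-C\sqrt{\log(1/s_n)})$, which decays more slowly than every power of $s_n$.
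\end{example}

\subsection{Sharpness of the rate in the additive noise case}

The bound \eqref{main} is attained whenever the deterministic equation has a uniformly convex conserved quantity. This is the case for all equations in Section~\ref{sec:examples}.

\begin{proposition}\label{prop:sharp}
In the setting of Theorem~\ref{thm} let $B$ be constant, let $I\colon H\to\R$ be a continuous polynomial with $I'(x)F(x)=0$ and $I''(x)(h,h)\ge2\|h\|^2$ for all $x\in V$ and $h\in H$, and let
\[
\phi(x)=I(x_T)-\frac12\int_0^T\sum_{k\in\N}I''(x_t)(Be_k,Be_k)\dd t .
\]
Then $\phi\in C^2_r$ for some $r$, and $\E\phi(X^\infty)-\E\phi(X^n)\ge T\sum_{k=n}^\infty\|Be_k\|^2$ for all $n\in\N$.
\end{proposition}

\begin{proof}
The function $\phi$ is a continuous polynomial on $C([0,T];H)$. By It\^o's formula and \ref{H1} we have $\E\phi(X^\infty)=I(\xi)$ and
\[
\E\phi(X^n)=I(\xi)-\frac12\E\int_0^T\sum_{k\ge n}I''(X^n_t)(Be_k,Be_k)\dd t.\qedhere
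\]
\end{proof}

\section{Error analysis}

This section proves Proposition~\ref{prop:weak}, from which Theorem~\ref{thm} was deduced. Its three ingredients are a linear estimate, a change of measure and a two-level estimate for the coupling.

\subsection{Setting}\label{sec:setting}

We make the assumptions of Theorem~\ref{thm}, fix $n\in\N$, and write $P=P_n$, $Y=X^n$ and $G(x)=\Id+\Gamma(x)$. Constants $C$ and $l$ may change from line to line. They never depend on $n$, on the test function, or on the parameter $\eps$ introduced below.

All processes in \ref{H1} are functionals of $W$. We may therefore work on the product $\Omega_1\times\Omega_2$ of the canonical spaces of $P W$ and $(\Id-P)W$, with the augmented filtration of $W$. A bar denotes integration over $\Omega_2$, that is, conditional expectation given $PW$. The bar is a contraction on every $L^p$, and functions of $Y$ can be pulled out of it. For every square integrable progressively measurable integrand $\Theta$,
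\begin{equation}\label{bar}
\overline{\int_0^t\Theta_s\dd W_s}=\int_0^t\overline{\Theta}_sP\dd W_s .
\end{equation}
Indeed, this is clear for simple integrands and extends by It\^o's isometry.

\subsection{Stabilization of the linearized equation}

The next lemma is the only place where \ref{H4} is used. Its point is that the growth rate in Gronwall's inequality becomes deterministic. The number $256$ is merely an exponent large enough for Lemma~\ref{lem:coupling}.

\begin{lemma}\label{lem:linear}
There is a function $\lambda(x)=C(1+\|x\|_V)^l$ such that $\Lambda(x)=\lambda(x)B(x)^*G(x)\in L(H;U)$ has the following property. Let $\tau\le T$ be a stopping time, and let $h$ be a continuous adapted $H$-valued process with $h_0=0$, $\sup_t\|h_t\|_V<\infty$ almost surely, and
\begin{equation}\label{linear}
\mathrm dh=\big(F'(Y)h-B(Y)\Lambda(Y)h+f\big)\dd t+\big((B'(Y)h)P+g\big)\dd W
\end{equation}
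for progressively measurable processes $f$ and $g$. Then for all $p\in[2,256]$,
\[
\Big\|\sup_{t\le\tau}\|h_t\|\Big\|_p\le C\sup_{t\le T}\big(\|1_{\{t\le\tau\}}f_t\|_{4p}+\|1_{\{t\le\tau\}}g_t\|_{4p}\big).
\]
\end{lemma}

\begin{proof}
We omit the argument $Y_t$ of the coefficients. The letter $R$ stands for expressions $C(1+\|Y_t\|_V)^l$ that do not depend on the choice of $\lambda$. We often use $|h|\le C\|h\|$.

\emph{Step 1.} We have $\|G^{-1}\|\le2$ and $h=Gh-G^{-1}\Gamma Gh$. Hence \ref{H3} and \ref{H4}, applied to $Gh$, give
\begin{equation}\label{obs}
|h|\le|Gh|+C\|\Gamma Gh\|\le R|Gh|\le R\|h\|^{1-\theta}\|B^*Gh\|^\theta .
\end{equation}

\emph{Step 2.} Let $\cE=\langle Gh,h\rangle\ge\frac12\|h\|^2$ and $\beta=(B'h)P+g$. It\^o's formula gives $\mathrm d\cE=a\dd t+\langle m,\mathrm dW\rangle$ with
\begin{align*}
a&=2\langle Gh,F'h+f\rangle-2\lambda\|B^*Gh\|^2+\sum_k\langle G\beta e_k,\beta e_k\rangle+\langle\Gamma'(F)h,h\rangle\\
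&\quad+\frac12\sum_k\langle\Gamma''(BPe_k,BPe_k)h,h\rangle+2\sum_k\langle\Gamma'(BPe_k)h,\beta e_k\rangle,\\
\langle m,e_k\rangle&=2\langle Gh,\beta e_k\rangle+\langle\Gamma'(BPe_k)h,h\rangle .
\end{align*}
By \ref{H3},
\[
\|Gh\|\le\|h\|+R|h|,\qquad\|\beta\|\le c\|h\|+R|h|+\|g\|,\qquad\|\Gamma\beta\|\le R(|h|+\|g\|).
\]
Since $\|F\|+\|B\|\le R$, the three terms of $a$ which contain derivatives of $\Gamma$ are bounded by $R|h|(\|h\|+\|\beta\|)$. Together with the first inequality in \ref{H3} this yields
\begin{align*}
a&\le C\|h\|^2+R\|h\||h|+R(\|f\|+\|g\|)^2-2\lambda\|B^*Gh\|^2,\\
\|m\|^2&\le\cE\,\big(C\|h\|^2+R\|h\||h|+R\|g\|^2\big).
\end{align*}

\emph{Step 3.} For $p\in[2,256]$ the drift of $\cE^p$ is therefore at most
\[
p\cE^{p-1}\big(C\|h\|^2+R\|h\||h|+R(\|f\|+\|g\|)^2-2\lambda\|B^*Gh\|^2\big),
\]
with $C$ and $R$ independent of $p$. By \eqref{obs} and Young's inequality, the second term in the bracket is at most $\|h\|^2+R\|B^*Gh\|^2$. We choose $\lambda(Y_t)$ equal to this last $R$. Another application of Young's inequality bounds the drift of $\cE^p$ by $C\cE^p+R(\|f\|+\|g\|)^{2p}$. By localization and Fatou's lemma, every stopping time $\sigma\le\tau$ satisfies
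\[
\E\big[e^{-C\sigma}\cE_\sigma^p\big]\le\E\int_0^\sigma R(\|f\|+\|g\|)^{2p}\dd t .
\]
Lenglart's inequality \cite[Proposition~IV.4.7]{RY} states that $\E\sup_t\Theta_t^{1/2}\le3\E A_T^{1/2}$ if $\Theta\ge0$ and the increasing process $A$ are continuous, adapted, start at zero, and satisfy $\E\Theta_\sigma\le\E A_\sigma$ for all stopping times $\sigma$. Consequently
\[
\E\sup_{t\le\tau}\|h_t\|^p\le C\Big(\E\int_0^\tau R(\|f\|+\|g\|)^{2p}\dd t\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \ref{H1} complete the proof.
\end{proof}

\subsection{Controlled solutions}

We call a progressively measurable $U$-valued process $v$ a \emph{control} if $\int_0^T\|v_t\|^2\dd t\le1$ almost surely. Its Girsanov density is
\[
M_t=\exp\Big(-\int_0^t\langle v_s,\mathrm dW_s\rangle-\frac12\int_0^t\|v_s\|^2\dd s\Big).
\]

\begin{lemma}\label{lem:girsanov}
With each control $v$ one can associate a continuous adapted $H$-valued process $Z$, whose restriction to $[0,t]$ depends only on the restrictions of $v$ and $W$ to $[0,t]$, such that:
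\begin{enumerate}[label=(\roman*)]
\item $Z_0=\xi$ and $\mathrm dZ=(F(Z)+B(Z)v)\dd t+B(Z)\dd W$;
\item the law of $Z$ under $M_T\cdot\PP$ is the law of $X^\infty$ under $\PP$;
\item all moments of $\sup_tM_t$ and $\sup_t\|Z_t\|_V$ under $\PP$ are bounded independently of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{H1} we have $X^\infty=\mathcal S(W)$ for a non-anticipative measurable functional $\mathcal S$. Let $W'=W+\int_0^\cdot v_s\dd s$ and $Z=\mathcal S(W')$. By Girsanov's theorem, $W'$ is a cylindrical Wiener process under the equivalent measure $M_T\cdot\PP$. Thus $(Z,W')$ has under this measure the law of $(X^\infty,W)$, which proves (i) and (ii). For every real $p$ we have $\E M_T^p\le e^{(p^2+|p|)/2}$. Now (iii) follows from Doob's inequality and
\[
\E\sup_t\|Z_t\|_V^p\le(\E M_T^{-1})^{1/2}\Big(\E\sup_t\|X^\infty_t\|_V^{2p}\Big)^{1/2}.\qedhere
\]
\end{proof}

The following lemma is the core of the argument. The feedback is applied with a small delay, so that no existence theory for a feedback equation is needed.

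\begin{lemma}\label{lem:coupling}
Let $\eps\in(0,1]$ satisfy $\|B(x)(\Id-P)\|\le\eps w(x)$ for all $x\in V$. Then there is a control $v$ such that $\rho=Z-Y$ satisfies
\begin{align}
\Big\|\sup_t\|\rho_t\|\Big\|_{64}+\Big\|\sup_t\|v_t\|\Big\|_{32}&\le C\eps,\label{first}\\
\Big\|\sup_t\|\overline\rho_t\|\Big\|_4+\sup_t\|\overline v_t\|_2&\le C\eps^2.\label{second}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the control.} Let $\lfloor t\rfloor$ be the largest multiple of $\eps^4$ not exceeding $t$. Set
\[
v_t=-\Lambda(Y_t)\rho_{\lfloor t\rfloor}1_{\{t\le\tau_0\}},\qquad
\tau_0=T\wedge\inf\Big\{t:\int_0^t\|\Lambda(Y_s)\rho_{\lfloor s\rfloor}\|^2\dd s\ge1\Big\}.
\]
By Lemma~\ref{lem:girsanov} this defines $v$ and $Z$ recursively over the intervals of the grid, and $v$ is a control. From now on $R$ stands for random variables of the form $C(1+\sup_t\|Y_t\|_V+\sup_t\|Z_t\|_V)^l$. All their moments are bounded independently of $n$ and $\eps$.

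With $D=F(Z)-F(Y)$ and $\beta=B(Z)-B(Y)P$ we have
\[
\mathrm d\rho=(D+B(Z)v)\dd t+\beta\dd W .
\]
The assumptions give $\|B(Z)-B(Y)\|\le R\|\rho\|$ and $\|\beta\|\le R(\|\rho\|+\eps)$. The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities show that
\begin{equation}\label{delay}
\sup_t\|\rho_t-\rho_{\lfloor t\rfloor}\|_p\le C_p\eps^2\qquad\text{for all }p\ge2 .
\end{equation}
The deviation $u_t=v_t+\Lambda(Y_t)\rho_t$ from the exact feedback satisfies
\begin{equation}\label{dev}
\|u_t\|\le R\|\rho_t-\rho_{\lfloor t\rfloor}\|+R1_{\{t>\tau_0\}}.
\end{equation}

\emph{Step 2: the linear equation.} Let $\eta=\rho+\cN(\rho,\rho)$, which is bounded in $V$ by $R$. By It\^o's formula, $\eta$ solves \eqref{linear} with
\begin{align*}
f&=\big[D+2\cN(\rho,D)-F'(Y)\eta\big]+\big[B(Z)v+B(Y)\Lambda(Y)\eta\big]+2\cN(\rho,B(Z)v)+\sum_k\cN(\beta e_k,\beta e_k),\\
g&=\beta+2\cN(\rho,\beta\,\cdot)-(B'(Y)\eta)P .
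\end{align*}
The first bracket is bounded by $R\|\rho\|^2$ by \ref{H2}. The second one equals
\[
B(Z)u-(B(Z)-B(Y))\Lambda(Y)\rho+B(Y)\Lambda(Y)\cN(\rho,\rho).
\]
Moreover, $\|v\|\le\|u\|+R\|\rho\|$, $\beta P=(B(Z)-B(Y))P$ and $\beta(\Id-P)=B(Z)(\Id-P)$. Using \ref{H2} once more, we obtain
\begin{equation}\label{sources}
\|f\|\le R(\|\rho\|^2+\eps^2+\|u\|),\qquad\|gP\|\le R\|\rho\|^2,\qquad\|g(\Id-P)\|\le R\eps .
\end{equation}

\emph{Step 3: the first-order estimate.} Let $\tau=\tau_0\wedge\inf\{t:\|\rho_t\|\ge\eps^{1/2}\}$ and $\rho^*=\sup_{t\le\tau}\|\rho_t\|$. For $t\le\tau$, \eqref{dev} and \eqref{sources} give
\[
\|f_t\|+\|g_t\|\le R(\eps+\|\rho_t-\rho_{\lfloor t\rfloor}\|),\qquad\|\rho_t\|\le\|\eta_t\|+C\eps .
\]
Lemma~\ref{lem:linear} and \eqref{delay} therefore imply $\|\rho^*\|_{256}\le C\eps$. If $\tau<T$, then either $\rho^*\ge\eps^{1/2}$ or $1=\int_0^\tau\|v_t\|^2\dd t\le(R\rho^*)^2$. By Markov's inequality,
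\[
\PP[\tau<T]\le\eps^{-128}\E(\rho^*)^{256}+\E(R\rho^*)^{128}\le C\eps^{128}.
\]
By H\"older's inequality it follows that
\begin{equation}\label{bad}
\|R1_{\{\tau<T\}}\|_{64}\le C\eps,\qquad\|R1_{\{\tau<T\}}\|_{32}\le C\eps^2 .
\end{equation}
Since $\sup_t\|\rho_t\|\le\rho^*+R1_{\{\tau<T\}}$ and $\|v_t\|\le R\sup_s\|\rho_s\|$, this proves \eqref{first}.

\emph{Step 4: the second-order estimate.} By \eqref{delay}, \eqref{dev} and \eqref{bad} we have $\sup_t\|u_t\|_{32}\le C\eps^2$. Together with \eqref{first} and \eqref{sources} this gives
\[
\sup_t\big(\|f_t\|_{16}+\|g_tP\|_{16}\big)\le C\eps^2 .
\]
Now integrate the equation for $\eta$ over $\Omega_2$. Its linear coefficients depend only on $Y$. By \eqref{bar}, the process $\overline\eta$ therefore solves \eqref{linear} with the sources $\overline f$ and $\overline{gP}$. The only source of order $\eps$, namely $g(\Id-P)$, has disappeared. Lemma~\ref{lem:linear} with $p=4$ and $\tau=T$ yields $\|\sup_t\|\overline\eta_t\|\|_4\le C\eps^2$. Finally,
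\[
\overline\rho=\overline\eta-\overline{\cN(\rho,\rho)},\qquad\overline v=-\Lambda(Y)\overline\rho+\overline u,
\]
and \eqref{second} follows.
\end{proof}

\subsection{Weak error}

It remains to expand the test function and the density to second order.

\begin{proposition}\label{prop:weak}
In the setting of Section~\ref{sec:setting} let $r\ge0$, and let $\eps\in(0,1]$ satisfy $\|B(x)(\Id-P)\|\le\eps w(x)$ for all $x\in V$. Then for all $\phi\in C^2_r$,
\[
\big|\E\phi(X^\infty)-\E\phi(Y)\big|\le C\|\phi\|_{C^2_r}\,\eps^2 .
\]
\end{proposition}

\begin{proof}
We may assume $\|\phi\|_{C^2_r}=1$. Let $v$, $Z$, $\rho$ and $R$ be as in Lemma~\ref{lem:coupling} and its proof. By Lemma~\ref{lem:girsanov}(ii),
\begin{align*}
\E\phi(X^\infty)-\E\phi(Y)
&=\E\big[(M_T-1)(\phi(Z)-\phi(Y))\big]+\E\big[\phi(Z)-\phi(Y)-\phi'(Y)\rho\big]\\
&\quad+\E\big[\phi'(Y)\rho\big]+\E\big[(M_T-1)\phi(Y)\big].
\end{align*}
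Since $\mathrm dM=-M\langle v,\mathrm dW\rangle$, the Burkholder--Davis--Gundy inequality, Lemma~\ref{lem:girsanov}(iii) and \eqref{first} give
\begin{equation}\label{density}
\Big\|\sup_t|M_t-1|\Big\|_4\le C\eps .
\end{equation}
By Taylor's formula the first two terms are bounded by $\E[R|M_T-1|\sup_t\|\rho_t\|]$ and $\E[R\sup_t\|\rho_t\|^2]$, hence by $C\eps^2$. The third term equals $\E[\phi'(Y)\overline\rho]$ and is bounded by $C\eps^2$ by \eqref{second}. For the last term we use \eqref{bar} to write
\[
\E\big[(M_T-1)\phi(Y)\big]=-\E\Big[\phi(Y)\int_0^T\langle P\overline v_t,\mathrm dW_t\rangle\Big]-\E\Big[\phi(Y)\int_0^T(M_t-1)\langle v_t,\mathrm dW_t\rangle\Big].
\]
Both stochastic integrals have $L^2$-norm at most $C\eps^2$, the first by \eqref{second} and the second by \eqref{first} and \eqref{density}.
\end{proof}

\begin{remark}
For test functions which are only bounded and Lipschitz, \eqref{first} and \eqref{density} give an error of order $\eps$. We make no claim about the strong error of $X^n$ and $X^\infty$ when both are driven by the same noise.
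\end{remark}

\section{Examples}\label{sec:examples}

We now apply Theorem~\ref{thm} to nonlinear versions of three equations considered in \cite{HM}. In this section $(\cdot,\cdot)$ is the real $L^2$ inner product and $W^k=\langle W,e_k\rangle$ are independent Brownian motions. The noise is described by functions $a_k,b_k$ on the torus which satisfy, for some $\alpha\ge1$ and all smooth $h$ in the function class under consideration,
\begin{equation}\label{noise}
\sum_{k\in\N}\big(\|a_k\|_{H^3}^2+\|b_k\|_{H^3}^2\big)<\infty,\qquad\sum_{k:\,b_k=0}(a_k,h)^2\ge\alpha^{-1}\|h\|_{H^{-\alpha}}^2 .
\end{equation}
The second condition holds, for instance, if the purely additive modes include the real Fourier basis with polynomially decaying amplitudes. The multiplicative modes are otherwise arbitrary and may be absent.

In each example $F'$ and $B'$ are the derivatives of $F$ and $B$, and $B$ is affine, so that the first two lines of \ref{H2} are evident. The constants $c$ and $q$ in $w$ are enlarged as needed. We verify \ref{H1} by Lemma~\ref{lem:existence}, whose assumptions \eqref{local} are immediate in all three cases.

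\subsection{Stochastic Korteweg--de Vries equation}

The following result gives, for the nonlinear periodic equation with nondegenerate noise, the rate which \cite{HM} obtained for the linearized equation on the line. Let $\Pi$ be the projection onto functions with mean zero.

\begin{proposition}\label{prop:kdv}
Let $H$ and $V$ be the spaces of real functions with mean zero in $L^2(\T)$ and $H^3(\T)$, let $\xi\in V$, let $a_k\in V$ and real $b_k$ satisfy \eqref{noise} for all smooth $h\in H$, and consider
\[
\mathrm du=(-\partial_x^3u+6u\partial_xu)\dd t+\sum_{k<n}\Pi(a_k+b_ku)\dd W^k,\qquad u(0)=\xi .
\]
Then the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For $n\in\N\cup\{\infty\}$ there are solutions $X^n$ as in \ref{H1}.
\item For each $r\ge0$ there is $C$ such that for all $n\in\N$ and $\phi\in C^2_r$,
\[
\big|\E\phi(X^\infty)-\E\phi(X^n)\big|\le C\|\phi\|_{C^2_r}\sum_{k=n}^\infty\big(\|a_k\|_{L^2}^2+\|b_k\|_{L^2}^2\big).
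\]
\item If all $b_k$ vanish and $\phi(x)=\|x_T\|^2$, then the error equals $T\sum_{k=n}^\infty\|a_k\|_{L^2}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The deterministic equation has a continuous global flow on $V$ \cite{BS}. It conserves functionals $I_j(u)=\|\partial_x^ju\|_{L^2}^2+K_j(u)$, $0\le j\le3$, where $K_0=0$, $K_1(u)=2\int u^3$, and $K_j$ is a continuous polynomial on $H^{j-1}$ for $j=2,3$ \cite{MGK,BS}. We apply Lemma~\ref{lem:existence} with $N_j=\|\partial_x^ju\|_{L^2}^2$. Its conditions for $j\ne1$ follow from $\|B(u)\|_{L_2(U;H^j)}\le C(1+\|u\|_{H^j})$, which holds for $0\le j\le3$. For $j=1$ we also use that $K_1$ and its first two derivatives in the directions $B(u)e_k$ are bounded, after summation over $k$, by $C(1+\|u\|_{L^2})^2(1+\|u\|_{L^\infty})\le\frac12N_1+C(1+N_0)^2$.

(ii) Let $J=\partial_x^{-1}$ be the primitive with mean zero, and write $z=Jh$, so that $|h|=\|z\|_{L^2}$ and $\|z\|_{H^1}\le C\|h\|$. Spatial derivatives of functions are denoted by primes. We have
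\[
F'(u)h=-h'''+6(uh)',\qquad JF'(u)h=-z'''+6\Pi(uh).
\]

To verify \ref{H2}, let $\cN(h_1,h_2)=-\Pi(Jh_1\,Jh_2)$. Here $D=F'(u)h+3(h^2)'$. The identity $(z^2)'''-2zz'''=3(h^2)'$ shows that the term $3(h^2)'$ cancels, and
\[
D+2\cN(h,D)-F'(u)\big(h+\cN(h,h)\big)=-2\Pi\big(z\,\Pi(6uh+3h^2)\big)+6\big(u\,\Pi(z^2)\big)' .
\]
The $L^2$-norm of the right-hand side is at most $C(\|u\|_{H^1}+\|h\|_{L^\infty})\|h\|^2$, as required.

To verify \ref{H3}, let $\mu(u)=C_0(1+\|u\|^2)$ and define $\Gamma(u)h=-J\Pi((2u+\mu(u))z)$. This operator is self-adjoint, with
\[
\langle\Gamma(u)h,h\rangle=\int(2u+\mu(u))z^2 .
\]
As $2|\int uz^2|\le C\|u\|\|h\||h|$, we have $\Gamma(u)\ge-\frac12\Id$ if $C_0$ is large. The bounds on $\Gamma^{(j)}$ hold because $J\Pi$ maps $L^1$ to $L^2$. The bounds involving $B'$ follow from $\|\Pi(b_kh)\|\le C\|b_k\|_{H^1}\|h\|$ and $|\Pi(b_kh)|\le C\|b_k\|_{H^1}|h|$; for the latter write $b_kh=(b_kz)'-b_k'z$. Integration by parts gives
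\[
\langle F'(u)h,h\rangle=3\int u'h^2,\qquad-2\int uzz'''=-3\int u'h^2-2\int u''zh,\qquad\int zz'''=0 .
\]
The terms of highest order thus cancel, and
\[
\langle F'(u)h,h+\Gamma(u)h\rangle=-2\int u''zh+6\int(2u+\mu(u))\,z\,\Pi(uh)\le w(u)\|h\||h| .
\]

Condition \ref{H4} follows from \eqref{noise} and $\|h\|_{H^{-1}}\le\|h\|^{1-1/\alpha}\|h\|_{H^{-\alpha}}^{1/\alpha}$. Since $\|B(u)e_k\|\le\|a_k\|_{L^2}+\|b_k\|_{L^2}\|u\|_{L^\infty}$, Theorem~\ref{thm} proves (ii).

(iii) This follows from It\^o's formula and $\langle F(u),u\rangle=0$.
\end{proof}

\subsection{Stochastic nonlinear Schr\"odinger equation}

Complete integrability entered the last proof only through the moment bounds. The next equation is not integrable for $\kappa\ge2$. Complex function spaces are regarded as real Hilbert spaces. For $\kappa\in\N$ we set
\[
\cP(u)=\frac1{2\kappa+2}\int|u|^{2\kappa+2},\qquad\Psi(u)=|u|^{2\kappa}u,
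\]
where $|u|$ is the pointwise modulus. Then $\Psi$ is the $L^2$-gradient of the convex function $\cP$, so the multiplication operator $\Psi'(u)$ is symmetric and nonnegative.

\begin{proposition}\label{prop:nls}
Let $\kappa\in\N$, $H=H^1(\T;\mathbb C)$, $V=H^3(\T;\mathbb C)$ and $\xi\in V$, let complex $a_k,b_k$ satisfy \eqref{noise} for all smooth complex $h$, and consider
\[
\mathrm du=i\big(\partial_x^2u-|u|^{2\kappa}u\big)\dd t+\sum_{k<n}(a_k+b_ku)\dd W^k,\qquad u(0)=\xi .
\]
Then there are solutions $X^n$ as in \ref{H1}, and for each $r\ge0$ there is $C$ such that for all $n\in\N$ and $\phi\in C^2_r$,
\[
\big|\E\phi(X^\infty)-\E\phi(X^n)\big|\le C\|\phi\|_{C^2_r}\sum_{k=n}^\infty\big(\|a_k\|_{H^1}^2+\|b_k\|_{H^1}^2\big).
\]
If all $b_k$ vanish, this order is attained by some test function.
\end{proposition}

\begin{proof}
Let $Lh=-h''+\Psi'(u)h$, so that $F'(u)h=-iLh$.

We first verify \ref{H1}. The functional $I_0=N_0=\|u\|_{H^1}^2+2\cP(u)$ is conserved by the deterministic equation, and its derivatives in the noise directions are bounded by $C(1+N_0)$ in the sense of Lemma~\ref{lem:existence}. For $j=1,2$ we use modified energies, as in \cite{PTV}. With $h=\partial_x^ju$ let
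\[
N_j=\|h'\|_{L^2}^2,\qquad I_j=N_j+(\Psi'(u)h,h)\ge N_j .
\]
The correction is a continuous polynomial on $H^j$, which gives the bounds in the noise directions. Smooth deterministic solutions satisfy $\partial_th=-i(Lh+\zeta)$, where $\zeta=0$ for $j=1$ and $\zeta=\Psi''(u)(u',u')$ for $j=2$. Therefore
\[
\tfrac{\mathrm d}{\mathrm dt}I_j=2(Lh,-i\zeta)+\big(\Psi''(u)(\partial_tu,h),h\big).
\]
Let $Q$ denote polynomials in $\|u\|_{H^j}$. Then $\|\zeta\|_{H^1}\le Q$, $\|\partial_tu\|_{L^2}\le Q+N_j^{1/2}$ and $\|h\|_{L^4}^2\le Q(1+N_j^{1/4})$. It follows that $\frac{\mathrm d}{\mathrm dt}I_j\le Q(1+N_j^{3/4})\le N_j+Q$. The local flow on the algebra $V$, which exists by the contraction principle, is thus global, and the integrated inequality extends to data in $V$ by density. Lemma~\ref{lem:existence} applies.

Condition \ref{H2} holds with $\cN=0$, because $\Psi$ is a continuous polynomial on $H$. For \ref{H3} let $J=(1-\partial_x^2)^{-1/2}$, so that $|h|=\|h\|_{L^2}$, and let $\Gamma(u)=(1-\partial_x^2)^{-1}\Psi'(u)\ge0$. The bounds on $\Gamma^{(j)}$ and $B'$ follow from $H^1\subset L^\infty$ and the algebra property of $H^1$. Moreover,
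\[
\langle F'(u)h,h+\Gamma(u)h\rangle=(-iLh,Lh+h)=(-i\Psi'(u)h,h)\le w(u)\|h\|_{L^2}^2 .
\]
Applying \eqref{noise} to $(1-\partial_x^2)h$ gives $\|B(u)^*h\|^2\ge\alpha^{-1}\|h\|_{H^{-\alpha}}^2$, and \ref{H4} follows by interpolation with $\theta=1/(1+\alpha)$. Theorem~\ref{thm} yields the upper bound, and Proposition~\ref{prop:sharp} with $I=I_0$ yields the lower bound.
\end{proof}

\subsection{Stochastic nonlinear wave equation}

In the last example the noise acts only on the velocity. This is enough for \ref{H4}, and neither $\cN$ nor $\Gamma$ is needed.

\begin{proposition}\label{prop:wave}
Let $\kappa\in\N$, $d\in\{1,2\}$, $H=H^1(\T^d)\times L^2(\T^d)$, $V=H^2(\T^d)\times H^1(\T^d)$ and $\xi\in V$, let real $a_k,b_k$ satisfy \eqref{noise} for all smooth real $h$, and consider
\[
\mathrm du=\dot u\dd t,\qquad\mathrm d\dot u=(\Delta u-u-u^{2\kappa+1})\dd t+\sum_{k<n}(a_k+b_ku)\dd W^k,\qquad(u,\dot u)(0)=\xi .
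\]
Then there are solutions $X^n$ as in \ref{H1}, and for each $r\ge0$ there is $C$ such that for all $n\in\N$ and $\phi\in C^2_r$,
\[
\big|\E\phi(X^\infty)-\E\phi(X^n)\big|\le C\|\phi\|_{C^2_r}\sum_{k=n}^\infty\big(\|a_k\|_{L^2}^2+\|b_k\|_{L^2}^2\big).
\]
If all $b_k$ vanish, this order is attained by some test function.
\end{proposition}

\begin{proof}
We use the Sobolev norms defined by powers of $1-\Delta$, so that the linear flow is isometric on $H$ and on $V$. For $x=(u,\dot u)$ let $I_0=N_0=\|x\|^2+2\cP(u)$ and $I_1=N_1=\|x\|_V^2$. The first functional is conserved by the deterministic equation. By the Sobolev and Gagliardo--Nirenberg inequalities, the second one satisfies
\[
\tfrac{\mathrm d}{\mathrm dt}I_1\le C\|\dot u\|_{H^1}\|u\|_{L^{8\kappa}}^{2\kappa}\|u\|_{W^{1,4}}\le C(1+N_0)^{\kappa+1}N_1^{3/4}.
\]
Hence the local flow on $V$ is global. The derivatives of $I_j$ in the noise directions are bounded by $C(1+N_j)$, and Lemma~\ref{lem:existence} gives \ref{H1}.

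Condition \ref{H2} holds with $\cN=0$, because $u\mapsto u^{2\kappa+1}$ is a continuous polynomial from $H^1$ to $L^2$. For $h=(h_1,h_2)$ let $Jh=(0,(1-\Delta)^{-1/2}h_2)$, so that $|h|=\|h_2\|_{H^{-1}}$, and let $\Gamma=0$. Then $\|B'(x)h\|\le c\|h\|$ and
\[
\langle F'(x)h,h\rangle=-(2\kappa+1)(u^{2\kappa}h_1,h_2)\le C\|u\|_{H^2}^{2\kappa}\|h_1\|_{H^1}|h| ,
\]
which is \ref{H3}. Condition \ref{H4} follows from \eqref{noise} by interpolation. We conclude by Theorem~\ref{thm} and by Proposition~\ref{prop:sharp} with $I=I_0$.
\end{proof}

\appendix
\section{Auxiliary results on existence and moments}

The following lemma is a standard splitting argument. We include it in order to obtain bounds which are uniform in $n$ directly from properties of the deterministic flow.

\begin{lemma}\label{lem:existence}
Let $T,H,U,V,w,\xi,W,P_n$ be as in Theorem~\ref{thm}, and let $H$ be continuously embedded in a Hilbert space $H'$. Let $B\colon H\to L_2(U;H)$ be a continuous affine map which restricts to a continuous affine map $V\to L_2(U;V)$. Let $F\colon V\to H$ be continuous with $\|F(x)\|\le w(x)$ and
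\begin{equation}\label{local}
\langle F(x)-F(y),x-y\rangle\le w(x)w(y)\|x-y\|^2,\qquad\|F(x)-F(y)\|_{H'}\le w(x)w(y)\|x-y\|,
\end{equation}
and assume that $\dot x=F(x)$ has a continuous global flow $\Phi$ on $V$. Let $I_0,\dots,I_m$ be continuous polynomials on $V$, let $N_0,\dots,N_m\colon V\to[0,\infty)$ be continuous with $\|x\|_V^2\le c\sum_jN_j(x)$, and let $Q_j=c(1+\sum_{i<j}N_i)^q$. Assume for each $j$ that $N_j\le2I_j+Q_j$ and
\begin{gather*}
I_j(\Phi_tx)\le I_j(x)+\int_0^t(cN_j+Q_j)(\Phi_sx)\dd s,\\
\sum_k|I_j''(Be_k,Be_k)|+\Big(\sum_k|I_j'Be_k|^2\Big)^{1/2}\le cN_j+Q_j .
\end{gather*}
Then \ref{H1} holds.
\end{lemma}

\begin{proof}
Fix $n$, let $\delta$ divide $T$, and let $t_i=i\delta$. We define recursively, for $t\in[t_i,t_{i+1})$,
\begin{gather*}
Y^\delta_t=\Phi_{t-t_i}(X^\delta_{t_i}),\qquad Z^\delta_t=\Phi_\delta(X^\delta_{t_i})+\int_{t_i}^tB(Z^\delta_s)P_n\dd W_s,\\
X^\delta_t=\xi+\int_0^tF(Y^\delta_s)\dd s+\int_0^tB(Z^\delta_s)P_n\dd W_s .
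\end{gather*}
Then $X^\delta_{t_{i+1}}=Z^\delta_{t_{i+1}-}$. Running through the pieces of $Y^\delta$ and $Z^\delta$ alternately therefore gives a continuous $V$-valued process $S$ on $[0,2T]$. The assumptions and It\^o's formula imply
\[
N_j(S_t)\le Q_j(S_t)+2I_j(\xi)+2\int_0^t(cN_j+Q_j)(S_s)\dd s+2L_t ,
\]
where $L$ is a continuous local martingale with $\mathrm d\langle L\rangle_t\le(cN_j+Q_j)(S_t)^2\dd t$. By localization, the Burkholder--Davis--Gundy inequality, Gronwall's lemma and induction over $j$, all moments of $\sup_tN_j(S_t)$ are bounded uniformly in $n$ and $\delta$. The same then holds for the suprema of the $V$-norms of $Y^\delta$, $Z^\delta$ and $X^\delta$. In particular,
\[
\sup_t\big(\|X^\delta_t-Y^\delta_t\|_p+\|X^\delta_t-Z^\delta_t\|_p\big)\le C_p\delta^{1/2}.
\]

Let $\delta'\le\delta$ and $e=X^\delta-X^{\delta'}$. By \eqref{local}, the drift of $\|e\|^2$ is at most $R_t\|e_t\|^2+\gamma_t$, where $R$ and $\gamma$ are nonnegative and adapted, $\E R_t\le C$ and $\E\gamma_t\le C\delta^{1/2}$. Lenglart's inequality, applied to $\exp(-\int_0^tR_s\dd s)\|e_t\|^2$, shows that $X^\delta$ is Cauchy in probability in $C([0,T];H)$ as $\delta\to0$. The limit is adapted to the augmented filtration of $P_nW$, and it inherits the moment bounds by Fatou's lemma. The second inequality in \eqref{local} allows us to pass to the limit in the equation in $H'$. All terms of the limiting equation lie in $H$, so it holds in $H$.
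\end{proof}

\begin{thebibliography}{99}
\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi. On the regularization mechanism for the periodic Korteweg--de Vries equation. \emph{Comm. Pure Appl. Math.} 64 (2011).
\bibitem{BS} J.~Bona, R.~Smith. The initial-value problem for the Korteweg--de Vries equation. \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975).
\bibitem{BCM} C.-E.~Br\'ehier, S.~Cox, A.~Millet. Weak error estimates for Galerkin approximations of the stochastic Burgers equation driven by additive trace-class noise. Preprint (2024).
\bibitem{BD} C.-E.~Br\'ehier, A.~Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. arXiv:1703.01095.
\bibitem{CLW} J.~Cai, Z.~Liu, X.~Wu. Uniform-in-time weak and ergodic error estimates of a nonlinearity-explicit full discretization for superlinear SPDEs driven by multiplicative noise. arXiv:2607.19250.
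\bibitem{CJL} S.~Cox, A.~Jentzen, F.~Lindner. Weak convergence rates for temporal numerical approximations of stochastic wave equations with multiplicative noise. arXiv:1901.05535.
\bibitem{CU} S.~Cox, M.~Urbonas. Quantifying the effect of noise perturbation for the stochastic Burgers equation with additive trace-class noise. arXiv:2603.19071.
\bibitem{CDDS} J.~Cui, R.~D'Ambrosio, S.~Di~Giovacchino, L.~Sun. Strong error bounds at low regularity for a time approximation of the stochastic KdV equation driven by small additive noise. arXiv:2607.14813.
\bibitem{CH} J.~Cui, J.~Hong. Analysis of a splitting scheme for damped stochastic nonlinear Schr\"odinger equation with multiplicative noise. \emph{SIAM J. Numer. Anal.} 56 (2018).
\bibitem{DPD} G.~Da~Prato, A.~Debussche. Ergodicity for the 3D stochastic Navier--Stokes equations. \emph{J. Math. Pures Appl.} 82 (2003).
\bibitem{dBD} A.~de~Bouard, A.~Debussche. Weak and strong order of convergence of a semidiscrete scheme for the stochastic nonlinear Schr\"odinger equation. \emph{Appl. Math. Optim.} 54 (2006).
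\bibitem{DO} A.~Debussche, C.~Odasso. Ergodicity for a weakly damped stochastic non-linear Schr\"odinger equation. \emph{J. Evol. Equ.} 5 (2005).
\bibitem{GMR} N.~Glatt-Holtz, V.~Martinez, G.~Richards. On the long-time statistical behavior of smooth solutions of the weakly damped, stochastically-driven KdV equation. Preprint (2021).
\bibitem{HHJ} M.~Hairer, M.~Hutzenthaler, A.~Jentzen. Loss of regularity for Kolmogorov equations. \emph{Ann. Probab.} 43 (2015).
\bibitem{HaMa} M.~Hairer, J.~Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.} 164 (2006).
\bibitem{Han} Y.~Han. Stochastic wave equation with H\"older noise coefficient: well-posedness and small mass limit. arXiv:2305.04068.
\bibitem{HM} P.~Harms, M.~S.~M\"uller. Weak convergence rates for stochastic evolution equations and applications to nonlinear stochastic wave, HJMM, stochastic Schr\"odinger and linearized stochastic Korteweg--de Vries equations. arXiv:1710.01273.
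\bibitem{HJ} M.~Hutzenthaler, A.~Jentzen. On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients. \emph{Ann. Probab.} 48 (2020).
\bibitem{JJW} L.~Jacobe de Naurois, A.~Jentzen, T.~Welti. Weak convergence rates for spatial spectral Galerkin approximations of semilinear stochastic wave equations with multiplicative noise. arXiv:1508.05168.
\bibitem{KS} A.~Kulik, M.~Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. \emph{Ann. Probab.} 48 (2020).
\bibitem{LNL} J.~Li, X.~Niu, C.~Li. Strong convergence rate of the implicit midpoint method for stochastic KdV equations. arXiv:2610.17600.
\bibitem{MGK} R.~Miura, C.~Gardner, M.~Kruskal. Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion. \emph{J. Math. Phys.} 9 (1968).
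\bibitem{PTV} F.~Planchon, N.~Tzvetkov, N.~Visciglia. On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds. \emph{Anal. PDE} 10 (2017).
\bibitem{RY} D.~Revuz, M.~Yor. \emph{Continuous Martingales and Brownian Motion.} 3rd ed., Springer, 1999.
\end{thebibliography}
\end{document}
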